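\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}
\title{Almost sure growth of maxima for chaotic dynamical systems: observables with general level sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Suppose $f$ is a volume preserving diffeomorphism with exponential decay of correlations, and $M_n$ is the largest of the first $n$ values of an observable along an orbit. We study the almost sure growth of $M_n$ when the level sets of the observable are not balls. We prove that the series test of the i.i.d.\ theory holds for functions of the distance to every porous compact set (a class containing submanifolds and regular fractals) if and only if each covector orbit spends a uniformly bounded time in each dyadic shell. All Anosov diffeomorphisms have this property, and no map with a zero Lyapunov exponent has it. Under the same condition the test holds for every real analytic observable whose tail is comparable to a power. A logarithmic factor in the tail can make the test fail, even for a trigonometric polynomial over the cat map. We make no assumptions on short returns or on transversality. The proofs rest on a scale invariant bound for the variance of ergodic sums.
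\end{abstract}

\section{Introduction}\label{sec.intro}
Let $\XX$ be a closed connected Riemannian manifold of dimension $d\geq2$ with normalised volume $\nu$, and let $f:\XX\to\XX$ be a $C^{1+\kappa}$ diffeomorphism preserving $\nu$, where $0<\kappa\leq1$. An observable $\phi$ generates a stationary process and its sequence of maxima,
\[
X_i=\phi\circ f^{i},\qquad M_n=\max(X_1,\ldots,X_n).
\]
For independent, identically distributed (i.i.d.) variables the upper growth of $M_n$ is decided by a series. If $u_n$ increases to the upper end point of the distribution, then $M_n\geq u_n$ infinitely often precisely when $\sum_nP(X_1\geq u_n)=\infty$.

Holland, Nicol and T\"or\"ok \cite{HNT} studied the corresponding problem for chaotic systems when $\phi$ is a function of the distance to a point. Their sharpest conclusions need either decay of correlations against $L^1$ or an assumption which makes short returns rare. They asked what happens for observables whose level sets have a more complicated geometry, and noted that this calls for Borel--Cantelli lemmas for more general targets.

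The known lemmas of this kind restrict either the shape of the targets or their recurrence. For Anosov diffeomorphisms, Dolgopyat \cite{D} treats round balls when the invariant measure is smooth. Chernov and Kleinbock \cite{CK} treat Gibbs measures and dynamical rectangles, under a nesting or aspect ratio condition. Haydn, Nicol, Persson and Vaienti \cite{HNPV} treat balls in non-uniformly hyperbolic systems. Dolgopyat, Fayad and Liu \cite{DFL} allow sublevel sets of Lipschitz functions, under hypotheses which control short returns. Without such hypotheses, Galatolo \cite{Gal} obtains the logarithm law for sublevel sets. This gives the leading term of $M_n$ for a logarithmic observable, but not the series test. For distributional limits see \cite{HV,Yang}, and also \cite{CHN}, where observables maximised on line segments are analysed according to their position relative to the stable and unstable directions.

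In this article we answer the question of \cite{HNT}, for smooth invariant measures, for two large classes of observables. The first consists of functions of the distance to a porous set $K$. The set $K$ may be invariant, may contain pieces of stable and unstable manifolds, and may be tangent to them in any way. We determine exactly which exponentially mixing systems obey the series test for all such $K$. The second class consists of real analytic observables with power-like tails. Their sets of maxima may be singular, and their level sets may be thin on many scales at once. We also show that the restriction on the tail cannot be dropped.

The main tool is the inequality
\begin{equation}\label{eq.intro}
\int\Big(\sum_{j=1}^nh\circ f^j\Big)^2d\nu\leq Cn\,\|h\|_{H^1}\|h\|_{H^{-1}},\qquad \int h\,d\nu=0,
\end{equation}
together with a version in which $h$ depends on $j$. If $h$ oscillates at a single scale $r$, the right hand side is comparable to $n\int h^2d\nu$, however small $r$ is. A direct use of exponential mixing loses a factor $\log(1/r)$ here, and assumptions on short returns serve to recover that factor.

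Several of the ideas have precedents. Following the dynamics in the cotangent bundle is the viewpoint of Faure, Roy and Sj\"ostrand \cite{FRS}. Inequality \eqref{eq.intro} is an analogue of the smoothing estimates of scattering theory \cite{Kato,AH}, and a logarithmic loss is removed by working on time intervals of logarithmic length in \cite{BGH}. The passage of mass through dyadic frequency shells also underlies Batchelor's law for passive scalars \cite{BBP,BH}.

Section \ref{sec.results} contains the assumptions and the theorems. In Section \ref{sec.bc} we deduce most of them from three propositions. Section \ref{sec.applications} gives examples, Section \ref{sec.refined} treats lower bounds for $M_n$, and Section \ref{sec.discussion} lists what remains open. The propositions are proved in Sections \ref{sec.props} and \ref{sec.appendix}.

\section{Statement of results}\label{sec.results}
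We write $\|\cdot\|$ for the norm of $L^2(\nu)$, $\Delta$ for the Laplacian, and $N_s(A)=\{x:\dist(x,A)\leq s\}$. For $h$ of zero mean we put $\|h\|_{H^1}=\|\nabla h\|$ and $\|h\|_{H^{-1}}=\|\nabla\Delta^{-1}h\|$. The letters $C,c$ denote positive constants which may change from line to line, and $a\asymp b$ means $ca\leq b\leq Ca$. Our standing assumption is the following.
\begin{enumerate}
\item[(A)]{\bf (Exponential decay of correlations).} There exist $C>0$ and $\theta_0\in(0,1)$ such that for all Lipschitz $\varphi_1,\varphi_2$ and all $n\geq0$:
\[
|\Cov(\varphi_1,\varphi_2\circ f^n)|\leq C\theta_0^n\|\varphi_1\|_{\rm Lip}\|\varphi_2\|_{\rm Lip}.
\]
\end{enumerate}
For a covector $\xi\in T_x^*\XX$ let $\xi_j=\xi\circ(D_xf^j)^{-1}\in T^*_{f^jx}\XX$. The second assumption involves only the derivative of $f$.
\begin{enumerate}
\item[(B)]{\bf (Bounded time in dyadic shells).} There exists $L$ such that for every $\xi\in T^*\XX$:
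\[
\#\{j\in\mZ:1\leq|\xi_j|\leq2\}\leq L.
\]
\end{enumerate}
A small slab with conormal $\xi$ has thickness proportional to $1/|\xi_j|$ after $j$ steps. So (B) says that a slab takes a given thickness only boundedly many times. Every Anosov diffeomorphism preserving $\nu$ satisfies (A) and (B), see Section \ref{sec.applications}.

Our observables have the form $\phi=\psi\circ G$. Here $G:\XX\to[0,\infty)$ is continuous with a non-empty zero set of measure zero, and $\psi:[0,\infty)\to(-\infty,\infty]$ is continuous and strictly decreasing. We put
\[
F(r)=\nu\{G\leq r\}.
\]
\begin{defn}
The observable $\phi$ satisfies the \emph{series test} if, for every non-decreasing sequence $u_n<\psi(0)$ with $u_n\to\psi(0)$,
\[
\nu\{M_n\geq u_n,\mathrm{i.o.}\}=
\begin{cases}0&\text{if }\sum_n\nu\{\phi\geq u_n\}<\infty,\\
1&\text{if }\sum_n\nu\{\phi\geq u_n\}=\infty.\end{cases}
\]
\end{defn}
Here i.o.\ stands for infinitely often. Given targets $A_n\subset\XX$, let $S_n=\sum_{j\leq n}1_{A_j}\circ f^j$ and $E_n=\sum_{j\leq n}\nu(A_j)$. When $E_n\to\infty$ we shall prove the strong Borel--Cantelli estimate
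\begin{equation}\label{eq.sbc}
S_n(x)=E_n+O\big(E_n^{1/2}\log^{3/2+\epsilon}E_n\big)\quad\text{for all $\epsilon>0$ and $\nu$-a.e.\ }x.
\end{equation}
\begin{defn}
A set $K$ is \emph{porous} if there exist $\eta,s_0>0$ such that every ball of radius $s\leq s_0$ contains a point at distance at least $\eta s$ from $K$.

Let $\Lambda\geq1$ and $\delta,r\in(0,1]$. A non-empty closed set $A$ is \emph{$(\Lambda,\delta)$-thin at scale $r$} if
\begin{align}
\nu(N_s(A)\setminus A)&\leq\Lambda(s/r)^\delta\nu(A)&&\text{for }0<s\leq r,\tag{T1}\\
\nu(A\cap B(x,s))&\leq\Lambda(r/s)^\delta s^d&&\text{for }r\leq s\leq1,\ x\in\XX.\tag{T2}
\end{align}
\end{defn}
Neither notion refers to the dynamics. The $r$-neighbourhood of a porous set is thin at scale $r$, and so is a convex body of inradius $r$. Our main result is the following.

\begin{thm}\label{thm.main}
Suppose that (A) holds. Then the following are equivalent.
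\begin{enumerate}
\item Condition (B) holds.
\item There exists $C$ such that for all $r>0$, all $n$, and all $h_1,\ldots,h_n\in H^1$ of zero mean:
\begin{equation}\label{eq.main}
\Big\|\sum_{j=1}^nh_j\circ f^j\Big\|^2\leq C\sum_{j=1}^n\Big(r^2\|h_j\|^2_{H^1}+r^{-2}\|h_j\|^2_{H^{-1}}\Big).
\end{equation}
\item For all $\Lambda,\delta$, estimate \eqref{eq.sbc} holds whenever $A_n$ is $(\Lambda,\delta)$-thin at scale $r_n$, the sequence $r_n$ is non-increasing, and $E_n\to\infty$.
\item For every non-empty compact porous set $K$, the observables $\phi(x)=\psi(\dist(x,K))$ satisfy the series test.
\end{enumerate}
\end{thm}
\begin{rmk}
The targets in (3) need not be nested, and may move and change shape at each step. Taking $h_j=h$ and $r^2=\|h\|_{H^{-1}}/\|h\|_{H^1}$ in \eqref{eq.main} gives \eqref{eq.intro}. When (B) fails we find a countable compact porous set $K$ and levels $u_n$ for which the series diverges, although almost surely $M_n<u_n$ for all large $n$.
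\end{rmk}

We turn to analytic observables. If $G=|g|$ with $g$ real analytic and non-constant, then resolution of singularities gives $F(r)\asymp r^\lambda|\log r|^{m-1}$ as $r\to0$, for some $\lambda>0$ and some integer $1\leq m\leq d$, see \cite{Wat}. The next theorem covers the whole of the case $m=1$.

\begin{thm}\label{thm.analytic}
Suppose that (A) and (B) hold, that $\XX$ is a real analytic manifold, and that $G=|g|$ with $g$ real analytic. If $F(r)\asymp r^\lambda$ as $r\to0$, then \eqref{eq.sbc} holds for $A_n=\{G\leq r_n\}$ whenever $r_n\downarrow0$ and $E_n\to\infty$. In particular $\phi=\psi\circ G$ satisfies the series test.
\end{thm}
\begin{rmk}
The map $f$ need not be analytic. Taking $g=\max\phi-\phi$, we see that the series test holds for every real analytic $\phi$ with $\nu\{\phi\geq\max\phi-r\}\asymp r^\lambda$, $\lambda>0$. This hypothesis concerns only the distribution of $\phi$.
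\end{rmk}

We call $G$ \emph{admissible} if it is the distance to a non-empty compact porous set, or is as in Theorem \ref{thm.analytic}. Let $W_n=F(\min_{i\leq n}G\circ f^i)$. This is the measure of the set on which $\phi$ is at least the current maximum $M_n$.

\begin{thm}\label{thm.growth}
Suppose that (A) and (B) hold and that $G$ is admissible.
\begin{enumerate}
\item If $\phi=G^{-\alpha}$ with $\alpha>0$, then for any non-decreasing sequence $u_n\to\infty$, either $\limsup M_n/u_n=0$ almost surely or $\limsup M_n/u_n=\infty$ almost surely.
\item If $\phi=-\log G$ and $F(r)\asymp r^\lambda$, then
\[
\limsup_{n\to\infty}\frac{\lambda M_n-\log n}{\log\log n}=1,\quad\text{a.s.}
\]
\item If $f$ is Anosov, there exists $C$ such that
\begin{equation}\label{eq.lower}
1\leq\limsup_{n\to\infty}\frac{nW_n}{\log\log n}\leq C,\quad\text{a.s.}
\end{equation}
In the situation of Case 2 it follows that
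\[
\liminf_{n\to\infty}\frac{\lambda M_n-\log n}{\log\log\log n}=-1,\quad\text{a.s.}
\]
\end{enumerate}
\end{thm}

A simple system already shows both the scope and the limits of these results.

\medskip
\noindent{\bf The cat map.}
Let $f(x,y)=(2x+y,x+y)$ on $\mT^2$. If $K$ is any finite union of compact $C^1$ arcs and $\phi=-\log\dist(\cdot,K)$, then Theorem \ref{thm.growth} applies with $\lambda=1$. On the other hand, consider the trigonometric polynomial
\[
g(x,y)=\big(\sin^22\pi x-\sin2\pi x\sin2\pi y-\sin^22\pi y\big)^2+\big(2-\cos2\pi x-\cos2\pi y\big)^3,
\]
whose only zero is the fixed point $0$.
\begin{thm}\label{thm.cat}
For the cat map and $G=g$ we have $F(r)\asymp r^{1/2}|\log r|$, and $\psi\circ g$ does not satisfy the series test. For almost every $z\in\mT^2$, the translate $\psi(g(\cdot-z))$ does satisfy it.
\end{thm}
For balls it was conjectured in \cite{HNT} that the recurrence of the maximising point has no effect on the almost sure behaviour of $M_n$. By Theorem \ref{thm.cat} this principle does not extend to all analytic observables, even those with a unique maximum.

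\subsection{Comparison with i.i.d.\ random variables}
For i.i.d.\ variables with a continuous distribution the series test always holds, and $\limsup nW_n/\log\log n=1$ almost surely \cite{Galambos}. So the two limits for $\lambda M_n-\log n$ in Theorem \ref{thm.growth} have their i.i.d.\ values. The constant in \eqref{eq.lower} is sensitive to clustering. For balls it is related to the extremal index, see \cite{HKKP}.

\section{Growth of maxima via Borel--Cantelli lemmas for thin targets}\label{sec.bc}
Almost surely $X_i<\psi(0)$ for all $i$. On this event, $M_n\geq u_n$ infinitely often if and only if $X_n\geq u_n$ infinitely often, because $u_n$ increases to $\psi(0)$. The convergence half of the series test is therefore the first Borel--Cantelli lemma. The divergence half is equivalent to the statement
\begin{equation}\label{eq.test}
r_n\downarrow0,\quad\sum_nF(r_n)=\infty\quad\Longrightarrow\quad\nu\{G\circ f^n\leq r_n,\mathrm{i.o.}\}=1.
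\end{equation}

\subsection{Three propositions}
The first two propositions are dynamical and are proved in Section \ref{sec.props}. The third is geometric and is proved in Section \ref{sec.appendix}.

\begin{prop}\label{prop.variance}
If (A) and (B) hold, then so does \eqref{eq.main}.
\end{prop}

\begin{prop}\label{prop.bc}
Suppose that (A) holds. Let $I_0,I_1,\ldots$ be a partition of the positive integers into consecutive intervals, possibly empty or infinite. Let $A_n$ be closed sets with $E_n\to\infty$. Suppose there exist $\Lambda\geq1$ and $\gamma>0$ such that for every $m$:
\begin{enumerate}
\item[(i)] $\nu(A_n)\leq\Lambda2^{-\gamma m}$ for $n\in I_m$;
\item[(ii)] $\nu(N_s(A_n)\setminus A_n)\leq\Lambda^{m+1}s^\gamma\nu(A_n)$ for $n\in I_m$ and $0<s\leq2^{-m-1}$;
\item[(iii)] $\|\sum_{n\in J}1_{A_n}\circ f^n\|^2\leq\Lambda\sum_{n\in J}\nu(A_n)$ for every interval $J\subset I_m$ with $\#J\leq m+1$.
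\end{enumerate}
Then \eqref{eq.sbc} holds.
\end{prop}

\begin{prop}\label{prop.geometry}
\begin{enumerate}
\item If $K$ is a non-empty porous set, there exist $\Lambda,\delta$ such that $N_r(K)$ is $(\Lambda,\delta)$-thin at scale $r$ for all $r\in(0,1]$. Moreover $\nu\{\dist(\cdot,K)=r\}=0$ for $0\leq r\leq 1$.
\item If $g$ is real analytic and non-constant, there exist $C,\gamma>0$ such that $\nu(g^{-1}I)\leq C|I|^\gamma$ for every interval $I$.
\item If moreover $\nu\{|g|\leq r\}\asymp r^\lambda$, there exist $\Lambda,\delta,C$ with the following property. For all small $r$, the set $\{|g|\leq r\}$ is covered by countably many $(\Lambda,\delta)$-thin sets $V_i$, each with its own scale, such that $\sum_i\nu(V_i)^{1/2}\leq Cr^{\lambda/2}$.
\end{enumerate}
\end{prop}

\subsection{Visits to thin targets}
For a closed set $A$ let $u_{A,s}=\max(0,1-\dist(\cdot,A)/s)$. Its gradient vanishes almost everywhere outside $N_s(A)\setminus A$, so
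\begin{equation}\label{eq.approx}
\|u_{A,s}-1_A\|+s\|\nabla u_{A,s}\|\leq2\,\nu(N_s(A)\setminus A)^{1/2}.
\end{equation}

\begin{lemma}\label{lem.thin}
Suppose that \eqref{eq.main} holds, and that $A_1,\ldots,A_n$ are $(\Lambda,\delta)$-thin at scales in $[r/2,r]$. Then $\|S_n-E_n\|^2\leq CE_n$, where $C$ depends only on the system and on $\Lambda,\delta$.
\end{lemma}
\begin{proof}
For $k\in\mZ$ let $\Pi_k$ be the spectral projection of $-\Delta$ onto $[4^k,4^{k+1})$. It vanishes for $k$ below some $k_0$, and $\sum_k\Pi_k1_A=1_A-\nu(A)$. We claim that if $A$ is thin at scale $\rho$, then with $s=2^{-k}$,
\begin{equation}\label{eq.envelope}
\|\Pi_k1_A\|^2\leq C\min(s/\rho,\rho/s)^\delta\,\nu(A).
\end{equation}
For $s\leq\rho$ we have $\|\Pi_k1_A\|\leq\|1_A-u_{A,s}\|+s\|\nabla u_{A,s}\|$, and the claim follows from \eqref{eq.approx} and (T1).

Now let $\rho<s\leq2^{-k_0}$. Covering $\XX$ by finitely many unit balls shows that (T2) holds for all radii at least $\rho$, with a larger constant. The heat kernel at time $s^2$ is at most $Cs^{-d}\exp(-c\dist(x,y)^2/s^2)$, see \cite{LY}. Hence
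\[
e^{s^2\Delta}1_A(x)\leq Cs^{-d}\sum_{i\geq1}e^{-c(i-1)^2}\nu(A\cap B(x,is))\leq C(\rho/s)^\delta.
\]
Since $\|\Pi_k1_A\|^2\leq e^4\int_Ae^{s^2\Delta}1_A\,d\nu$, this proves \eqref{eq.envelope}.

If $h$ lies in the range of $\Pi_k$, then $s^2\|h\|_{H^1}^2+s^{-2}\|h\|^2_{H^{-1}}\leq5\|h\|^2$. We apply \eqref{eq.main} at scale $2^{-k}$ for each $k$, and obtain
\[
\|S_n-E_n\|\leq C\sum_k\Big(\sum_{j\leq n}\|\Pi_k1_{A_j}\|^2\Big)^{1/2}
\leq CE_n^{1/2}\sum_k\min\big(2^kr,(2^kr)^{-1}\big)^{\delta/2}.
\]
The last sum is bounded independently of $r$.
\end{proof}

\begin{lemma}\label{lem.second}
Suppose that \eqref{eq.main} holds and $G$ is admissible. Then for all small $r$ and all $n$,
\[
\Big\|\sum_{j=1}^n1_{\{G\leq r\}}\circ f^j\Big\|^2\leq C\big(nF(r)+n^2F(r)^2\big).
\]
\end{lemma}
\begin{proof}
By Proposition \ref{prop.geometry}, the set $\{G\leq r\}$ is covered by uniformly thin sets $V_i$ with $\sum_i\nu(V_i)^{1/2}\leq CF(r)^{1/2}$. In the porous case one set suffices. It follows that $\sum_i\nu(V_i)\leq CF(r)$ as well. By positivity and Lemma \ref{lem.thin}, the norm in question is at most $\sum_i\big(C(n\nu(V_i))^{1/2}+n\nu(V_i)\big)$.
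\end{proof}

\subsection{Proof of main results}
\paragraph{Proof of Theorem \ref{thm.main}.}
The implication (1)$\Rightarrow$(2) is Proposition \ref{prop.variance}.

For (2)$\Rightarrow$(3) we apply Proposition \ref{prop.bc} with
\begin{equation}\label{eq.blocks}
I_m=\{n:2^{-m-1}<r_n\leq2^{-m}\}.
\end{equation}
Condition (i) follows from (T2) with $s=1$, and (ii) follows from (T1). For $J$ as in (iii), the sum $E_J=\sum_{n\in J}\nu(A_n)$ is bounded, by (i). Lemma \ref{lem.thin} and the invariance of $\nu$ bound the left side of (iii) by $CE_J+E_J^2\leq C'E_J$.

The implication (3)$\Rightarrow$(4) follows from part 1 of Proposition \ref{prop.geometry} and \eqref{eq.test}. We prove (4)$\Rightarrow$(1) in Section \ref{sec.necessity}.

\paragraph{Proof of Theorem \ref{thm.analytic}.}
Changing finitely many terms, we may assume that all $r_n$ are small. Use the intervals \eqref{eq.blocks} again. For $n\in I_m$ we have $\nu(A_n)\asymp2^{-\lambda m}$, which gives (i). The set $N_s(A_n)\setminus A_n$ lies in $\{r_n<|g|\leq r_n+Cs\}$, so part 2 of Proposition \ref{prop.geometry} gives (ii). Finally $A_n$ is contained in $\{G\leq2^{-m}\}$ and has comparable measure, so Lemma \ref{lem.second} gives (iii).

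\paragraph{Proof of Theorem \ref{thm.growth}, Cases 1 and 2.}
An admissible $G$ satisfies $F(2r)\leq CF(r)$. In the porous case this is (T1) with $s=r$. So for $\phi=G^{-\alpha}$ the convergence of $\sum_n\nu\{\phi\geq tu_n\}$ does not depend on $t>0$. As in \cite{HNT}, Case 1 follows by applying the series test to $tu_n$ for all rational $t>0$.

For Case 2 take $u_n=(\log n+a\log\log n)/\lambda$ with $a>0$. Then $\nu\{\phi\geq u_n\}\asymp n^{-1}(\log n)^{-a}$, which is summable exactly when $a>1$. Case 3 is proved in Section \ref{sec.refined}.

\paragraph{Proof of Theorem \ref{thm.cat}.}
Choose orthonormal coordinates $(a,b)$ near $0$ in which $f(a,b)=(\sigma a,b/\sigma)$ with $\sigma>1$. The form $x^2-xy-y^2$ vanishes on both eigendirections, so it is a non-zero multiple of $ab$. The first bracket in $g$ equals $4\pi^2(x^2-xy-y^2)+O(x^4+y^4)$. Hence $g\asymp a^2b^2+a^6+b^6$ near $0$, and for small $r$,
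\[
H_{cr}\subset\{g\leq r\}\subset H_{Cr},\qquad H_r=\{|ab|\leq r^{1/2},\ |a|\leq r^{1/6},\ |b|\leq r^{1/6}\}.
\]
The area of $H_r$ is $4r^{1/2}(1+\frac16|\log r|)$, which gives the estimate for $F$.

A point of $H_r\setminus f^{-1}H_r$ has $|a|>r^{1/6}/\sigma$, so this set has area at most $4r^{1/2}\log\sigma$. By considering the last visit, the probability of visiting $H_r$ during $N$ consecutive times is at most $\nu(H_r)+4Nr^{1/2}\log\sigma$. Take $r_n=(n\log^2n)^{-2}$. Then $F(r_n)\asymp1/(n\log n)$ is not summable. However, the probability that $g\circ f^n\leq r_n$ for some $n\in[2^k,2^{k+1})$ is $O(k^{-2})$. So \eqref{eq.test} fails.

For the translates, note that $f^j-I$ preserves Haar measure. By the first Borel--Cantelli lemma, almost every $z$ satisfies $\dist(f^jz,z)\geq c(z)/j$ for all $j\geq1$. The set $\{g(\cdot-z)\leq2^{-m}\}$ lies in $B(z,C2^{-m/6})$. If an orbit visits it twice, $j$ steps apart, then $c(z)/j\leq C\sigma^j2^{-m/6}$, and so $j\geq cm$ for large $m$. An orbit therefore makes a bounded number of visits in $m+1$ steps. This gives condition (iii) of Proposition \ref{prop.bc} for the intervals \eqref{eq.blocks}. Conditions (i) and (ii) hold as in the proof of Theorem \ref{thm.analytic}, and \eqref{eq.test} follows.

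\subsection{Failure of the series test in the absence of (B)}\label{sec.necessity}
We now suppose that (B) fails, and construct a compact porous set $K$ for which $G=\dist(\cdot,K)$ violates \eqref{eq.test}. As in the counterexamples of \cite{CK}, many targets will be images of one small set. Here they must also be assembled into the neighbourhoods of a single porous set.

\paragraph{Step 1: choice of points.}
Call a finite set \emph{resonant} if it has the form $\{f^jx:j\in J\}$, where $x$ is not periodic and some $\xi\in T_x^*\XX$ satisfies $1/2<|\xi_j|<4$ for all $j\in J$. By (A) the non-periodic points are dense. Since the inequalities are open conditions and (B) fails, there are arbitrarily large resonant sets. Subsets of resonant sets are resonant. By compactness there is therefore a point $p$ such that each punctured neighbourhood of $p$ contains arbitrarily large resonant sets.

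Given $\ell$, any sufficiently large finite set $Z\subset\XX$ contains points $z_1,\ldots,z_\ell$ such that, for some numbers $t_i>0$,
\begin{equation}\label{eq.lacunary}
t_i/3\leq\dist(z_i,z_k)\leq t_i\quad(i<k),\qquad t_{i+1}\leq t_i/100.
\end{equation}
Indeed, let $t_1$ be the diameter of $Z$, and split $Z$ into a bounded number of parts of diameter at most $t_1/100$. Let $Z'$ be a part with the most points. Choose $z_1\in Z$ at distance at least $t_1/3$ from $Z'$, and repeat with $Z'$.

The points $z_i$ lying in any ball of radius $2s$ are covered by three balls of radius $s/100$. To see this, let $z_i$ be the first of them. If there is another, then $t_i\leq12s$, and so $t_{i+2}<s/100$.

\paragraph{Step 2: slabs.}
Let $\{f^jx:j\in J\}$ be a resonant set, with covector $\xi$, which satisfies \eqref{eq.lacunary}. Let $e$ be the least distance between two of its points. In normal coordinates at $x$ put
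\[
P=\{|v|\leq\rho,\ \xi(v)=0\},\qquad \Sigma(r)=\{|v|\leq2\rho,\ |\xi(v)|\leq4r\},
\]
and $\Sigma'(r)=\{|v|\leq\rho/2,\ |\xi(v)|\leq r/8\}$. Take $\rho$ so small that for each $j\in J$:
\begin{itemize}
\item the disc $f^jP$ has diameter at most $e/1000$, and is a $1$-Lipschitz graph in normal coordinates at $f^jx$;
\item the gradient of $y\mapsto\xi(f^{-j}y)$ has norm in $(1/2,4)$ on $f^j\{|v|\leq3\rho\}$.
\end{itemize}
The second property shows that for all small $r$,
\begin{equation}\label{eq.slabs}
f^j\Sigma'(r)\subset N_{r/2}(f^jP)\subset N_r(f^jP)\subset f^j\Sigma(r).
\end{equation}
Moreover $\nu(\Sigma'(r))\geq c_d\,\nu(\Sigma(r))$ with $c_d$ depending only on $d$, and $\nu(\Sigma(r))$ is of order $r$ as $r\to0$.

\paragraph{Step 3: the set $K$.}
We proceed in stages $q=1,2,\ldots$. At stage $q$ we are given $b_q>0$, with $b_1=1$. Apply Steps 1 and 2 with $\#J_q=q^2$, in such a way that the union $Y_q$ of the discs lies in $\{a_q\leq\dist(\cdot,p)\leq b_q\}$ for some $a_q>0$. Choose $\epsilon_q<b_q/2$ so small that \eqref{eq.slabs} holds with $r=\epsilon_q$, that the $\epsilon_q$-neighbourhoods of the discs are disjoint, and that $m_q=\nu(\Sigma(\epsilon_q))$ satisfies
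\[
q^2m_q\big(1+\max_{j\in J_q}|j|\big)\leq1,\qquad
\nu\big(N_{2\epsilon_q}(\{p\}\cup K_1\cup\dots\cup K_{q-1})\big)\leq m_q.
\]
Here $K_1,\ldots,K_{q-1}$ are finite sets from the earlier stages. The last inequality can be arranged because its left side is $O(\epsilon_q^d)$ and $d\geq2$. Let $K_q$ be a finite $(\epsilon_q/2)$-dense subset of $Y_q$, and put $b_{q+1}=\min(\epsilon_q,a_q/1000)$. The set $K=\{p\}\cup\bigcup_qK_q$ is compact.

We check that $K$ is porous. Consider a ball $B(y,s)$ with $s$ small. The stages with $b_q\leq s/50$ lie within $s/50$ of $p$. Any two of the other stages are more than $2s$ apart, so at most one of them meets $B(y,s)$. If $s\geq e/4$ for that stage, then by Step 1 its part in $B(y,s)$ is covered by three balls of radius $s/50$. If $s<e/4$, at most one of its discs meets $B(y,s)$.

So $K\cap B(y,s)$ is covered by four balls of radius $s/50$ and a piece of a $1$-Lipschitz graph of diameter at most $2s$. For a small fixed $\eta$, the $\eta s$-neighbourhoods of these five sets have total volume less than that of $B(y,s/2)$. Hence some point of $B(y,s/2)$ is at distance at least $\eta s$ from $K$.

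\paragraph{Step 4: the radii.}
Let the sequence $r_n$ take the value $\epsilon_q$ on a block of $n_q=\lceil1/(q^2m_q)\rceil$ consecutive indices, for $q=1,2,\ldots$. By \eqref{eq.slabs} we have $\nu(N_{\epsilon_q}(K))\geq c_dq^2m_q$. Each block thus contributes at least $c_d$ to $\sum_nF(r_n)$, and the series diverges.

On the other hand, $N_{\epsilon_q}(K)$ is covered by the sets $f^j\Sigma(\epsilon_q)$, $j\in J_q$, together with a set of measure at most $m_q$. As $n$ runs over the block and $j$ over $J_q$, the difference $n-j$ takes at most $n_q+2\max|j|$ values. The probability of a hit during block $q$ is therefore at most
\[
\big(2n_q+2\max_{j\in J_q}|j|\big)m_q\leq4q^{-2}.
\]
Almost every orbit has only finitely many hits. This proves (4)$\Rightarrow$(1) and completes the proof of Theorem \ref{thm.main}.

\section{Application of results: systems and targets}\label{sec.applications}

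\subsubsection*{Anosov diffeomorphisms}
An Anosov diffeomorphism of $\XX$ which preserves $\nu$ is topologically mixing, $\nu$ is a Gibbs measure, and (A) holds \cite{Bowen}. To check (B), write $\xi=\xi^++\xi^-$ using the dual hyperbolic splitting. There exists $\sigma>1$ such that
\[
|\xi^+_{j+n}|\geq c\sigma^n|\xi^+_j|,\qquad|\xi^-_{j-n}|\geq c\sigma^n|\xi_j^-|\qquad(n\geq0),
\]
and $|\xi_j|\asymp\max(|\xi_j^+|,|\xi^-_j|)$. Each of the sequences $|\xi_j^\pm|$ spends a bounded time in a fixed compact subset of $(0,\infty)$, so (B) holds. Theorems \ref{thm.main}, \ref{thm.analytic} and \ref{thm.growth} thus apply in every dimension, with no conformality or bunching assumption.

\subsubsection*{Systems with a zero Lyapunov exponent}
Suppose that some ergodic invariant measure, not necessarily $\nu$, has a zero Lyapunov exponent. Oseledets' theorem gives a covector with $\log|\xi_j|=o(j)$ as $j\to\infty$. Its first $n$ iterates occupy $o(n)$ dyadic shells, so (B) fails. Examples satisfying (A) are the ergodic toral automorphisms with an eigenvalue of modulus one \cite{Lind}, and the time one maps of geodesic flows on closed negatively curved manifolds \cite{Liv}. For each of them the series test fails for some porous set.

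\subsubsection*{Submanifolds and fractal sets}
A compact set of Assouad dimension less than $d$ is porous \cite{Luu}. This covers finite unions of compact $C^1$ submanifolds of positive codimension. It also covers Ahlfors regular sets of dimension $k<d$, such as self-similar sets with the open set condition. For the latter sets $F(r)\asymp r^{d-k}$, so Theorem \ref{thm.growth} applies with $\lambda=d-k$.

\subsubsection*{Convex targets}
On the flat torus, let $A$ be a convex body of diameter less than $1/2$ and inradius $r$. Then $N_s(A)$ lies in the dilate of $A$ by $1+s/r$ about the centre of an inscribed ball, which gives (T1). By John's theorem $A$ lies in a slab of width $C_dr$, which gives (T2). The constants depend only on $d$. Hence for an Anosov diffeomorphism preserving Haar measure, \eqref{eq.sbc} holds for every sequence of such bodies with non-increasing inradii and $E_n\to\infty$. Their positions, orientations and eccentricities are arbitrary.

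\section{Refined lower bounds on $M_n$ for Anosov systems}\label{sec.refined}
Here we prove Case 3 of Theorem \ref{thm.growth}. The blocking argument is standard, compare \cite{HKKP}. The new input is Lemma \ref{lem.second}.

Code $f$ by a Markov partition. Cylinders on the coordinates $[-\ell,\ell]$ have diameter at most $Ce^{-c\ell}$. If two events $U,U'$ depend on intervals of coordinates at distance at least $\ell$, then
\begin{equation}\label{eq.psi}
|\nu(U\cap U')-\nu(U)\nu(U')|\leq Ce^{-c\ell}\nu(U)\nu(U'),
\end{equation}
see \cite{Bowen} and \cite[Section 3]{CK}.

By Proposition \ref{prop.geometry}, $F$ is continuous near $0$ and $F(r)\leq Cr^\gamma$ for some $\gamma>0$. For small $p$ choose $r$ with $F(r)=p$, and let $A=\{G\leq r\}$. Up to a null set, $\{W_n>p\}$ is the event that $A$ is not visited at times $1,\ldots,n$. Put $\ell=\lceil p^{-1/4}\rceil$, and let $\hat A$ be the union of the cylinders on $[-\ell,\ell]$ which meet $A$. Since $r\geq cp^{1/\gamma}$, parts 1 and 2 of Proposition \ref{prop.geometry} give $\nu(\hat A\setminus A)\leq p^{10}$ for small $p$.

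\paragraph{The upper bound in \eqref{eq.lower}.}
Let $Z$ be the number of visits to $A$ in $b=\lceil1/p\rceil$ steps. Its mean is at least $1$, and its second moment is bounded by Lemma \ref{lem.second}. By the Cauchy--Schwarz inequality, $\nu\{Z>0\}\geq c$. Divide $[1,n]$ into blocks of length $b$, keep every second block, and apply \eqref{eq.psi} to the events that $\hat A$ is not visited in these blocks. We obtain $\theta>0$ such that for all small $p$ and all $n$,
\begin{equation}\label{eq.tail}
\nu\{W_n>p\}\leq2e^{-\theta np}+np^{10}.
\end{equation}
With $n=2^k$ and $p=2\theta^{-1}2^{-k}\log k$ the right side is summable in $k$. As $W_n$ is non-increasing, the upper bound follows.

\paragraph{The lower bound in \eqref{eq.lower}.}
Fix a small $\epsilon>0$. Let $n_k=\lfloor\exp(k^{1+\epsilon})\rfloor$ and $p_k=(1-2\epsilon)n_k^{-1}\log\log n_k$, with corresponding $\ell_k$ and $\hat A_k$. Let $U_k$ be the event that $\hat A_k$ is not visited during $[2n_{k-1},n_k]$. Divide this interval into blocks of length $b=\lceil p_k^{-1/2}\rceil$, separated by gaps of length $3\ell_k$. By \eqref{eq.psi}, the probability of no visit in any block is at least
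\[
\big[(1-b\nu(\hat A_k))(1-Ce^{-c\ell_k})\big]^{n_k/b+1}=\exp\big(-(1+o(1))n_kp_k\big).
\]
A visit in a gap has probability $O(n_kp_k^{5/4})=o(1/k)$. Hence $\nu(U_k)\geq1/k$ for large $k$.

Since $\ell_k=o(n_{k-1})$, estimate \eqref{eq.psi} shows that for large $k$ the probability of $U_k$, conditioned on any outcome of the earlier events, is at least $1/(2k)$. So $U_k$ occurs infinitely often almost surely. Also $\sum_kn_{k-1}p_k<\infty$, so for large $k$ there is no visit to $\hat A_k$ before time $2n_{k-1}$. Thus $W_{n_k}>p_k$ infinitely often, and we let $\epsilon\to0$.

In the situation of Case 2 we have $\lambda M_n=-\log W_n+O(1)$, and the last statement of the theorem follows from \eqref{eq.lower}.

\begin{rmk}
Estimate \eqref{eq.tail} also shows that the extremal index of an admissible observable, when it exists, is at least $\theta>0$. For the observable in Theorem \ref{thm.cat}, the last visit estimate in its proof shows that the extremal index is zero.
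\end{rmk}

\section{Discussion.}\label{sec.discussion}
Condition (B) does not prevent short returns. What it provides is a bound on the mean size of a cluster of visits to a thin set, and this is all that the series test needs. The two counterexamples show the two ways in which long clusters can form. In Section \ref{sec.necessity} the dynamics brings a slab back to the same thickness many times. In Theorem \ref{thm.cat} the target has comparable mass at many thicknesses, and an orbit passes through all of them.

Our proof of \eqref{eq.main} uses the smoothness of both $f$ and $\nu$. It does not cover singular SRB measures or billiards, and for these the question of \cite{HNT} is not settled here. We do not know whether (A) and (B) together force $f$ to be Anosov. Nor do we know whether Theorem \ref{thm.analytic} holds under (A) alone.

\section{Proof of Propositions \ref{prop.variance} and \ref{prop.bc}}\label{sec.props}
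\subsection{Two preliminary estimates}
\begin{lemma}[{\cite[Chapter I, Lemma 10]{Spr}}]\label{lem.spr}
Let $U_n$ be events with $\sum_n\nu(U_n)=\infty$. Suppose that for all $a<b$ the variance of $\sum_{a<n\leq b}1_{U_n}$ is at most $C\sum_{a<n\leq b}\nu(U_n)$. Then \eqref{eq.sbc} holds for $S_n=\sum_{j\leq n}1_{U_j}$ and $E_n=\sum_{j\leq n}\nu(U_j)$.
\end{lemma}

\begin{lemma}\label{lem.mixing}
If (A) holds, there exists $c_0>0$ such that for all $h,h'\in H^1$ and $n\geq0$,
\[
|\Cov(h,h'\circ f^n)|\leq Ce^{-c_0n}\|\nabla h\|\,\|\nabla h'\|.
\]
\end{lemma}
\begin{proof}
We may assume that both means vanish, so that $\|h\|\leq C\|\nabla h\|$. For $0<t\leq1$ the spectral theorem and the Sobolev embedding give
\[
\|h-e^{t\Delta}h\|\leq t^{1/2}\|\nabla h\|,\qquad
\|e^{t\Delta}h\|_{\rm Lip}\leq C\|(1-\Delta)^de^{t\Delta}h\|\leq Ct^{-d}\|h\|.
\]
By (A) the covariance is at most $C(t^{1/2}+\theta_0^nt^{-2d})\|\nabla h\|\|\nabla h'\|$. Take $t=\theta_0^{n/(4d)}$.
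\end{proof}

\subsection{Proof of Proposition \ref{prop.variance}}
Write $[h]_r^2=r^2\|h\|^2_{H^1}+r^{-2}\|h\|^2_{H^{-1}}$, and note that $\|h\|^2\leq\|h\|_{H^1}\|h\|_{H^{-1}}\leq[h]_r^2$. By density we may assume that the $h_j$ are smooth. For $r\geq1$ we have $[h]_r\geq\|h\|_{H^1}\geq c[h]_1$, so we may also assume that $r\leq1$.

\paragraph{Short times.}
We first use (B) to find $\epsilon>0$ and $C$ such that
\begin{equation}\label{eq.window}
\Big\|\sum_{j=1}^Th_j\circ f^j\Big\|^2\leq C\sum_{j=1}^T[h_j]_r^2\qquad\text{whenever }T\leq1+\epsilon\log(1/r).
\end{equation}
If $r$ is bounded below then $T$ is bounded and \eqref{eq.window} is immediate. So we assume that $r$ is small.

Let $|v|_{j,y}=|D_yf^jv|$ be the pulled back norm on $T_y\XX$. We use the same notation for the dual norm, so that $|\xi|_{j,y}=|\xi_j|$. Put
\[
H_j=h_j\circ f^j,\qquad Y_j=(Df^j)^{-1}\,(\nabla\Delta^{-1}h_j)\circ f^j.
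\]
For any $C^1$ function $w$, the invariance of $\nu$ gives $\int H_jw\,d\nu=\int h_j\,(w\circ f^{-j})\,d\nu=-\int dw(Y_j)\,d\nu$. Thus $H_j=\Div Y_j$ in the weak sense. Moreover
\begin{equation}\label{eq.transport}
\int|dH_j|_{j,y}^2\,d\nu(y)=\|h_j\|_{H^1}^2,\qquad\int|Y_j|^2_{j,y}\,d\nu(y)=\|h_j\|^2_{H^{-1}}.
\end{equation}

Fix a finite atlas of relatively compact charts in which $\nu$ is Lebesgue measure. Such charts are obtained by replacing the first coordinate by a primitive of the density. By the chain rule there exists $\Gamma>1$ such that in these charts, for $j\geq1$,
\[
\Gamma^{-j}|v|\leq|v|_{j,y}\leq\Gamma^j|v|,\qquad
\big||v|_{j,y}-|v|_{j,y'}\big|\leq\Gamma^j|y-y'|^\kappa|v|_{j,y}.
\]
Set $\epsilon=\kappa/(4\log\Gamma)$, so that $\Gamma^T\leq\Gamma r^{-\kappa/4}$. Choose smooth functions $\chi_a$ with $\sum_a\chi_a^2=1$ and $|d\chi_a|\leq Cr^{-1/2}$, supported in coordinate balls of radius $r^{1/2}$ with bounded overlap. On each ball and for $j\leq T$, the norm $|\cdot|_{j,y}$ is within a factor $2$ of its value at the centre.

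Fix one function $\chi=\chi_a$, and write $|\cdot|_j$ for the norm at the centre of its ball. In the chart,
\[
U_j:=\chi H_j=\Div(\chi Y_j)-e_j,\qquad e_j=d\chi(Y_j).
\]
Take Fourier transforms in $\mR^d$, and define $R_j\geq0$ by
\[
R_j(\xi)^2=r^2\,|\widehat{dU_j}(\xi)|_j^2+r^{-2}\,|\widehat{\chi Y_j}(\xi)|_j^2.
\]
We have $|\xi|_j|\widehat U_j|=|\widehat{dU_j}|_j$, and also $|\widehat U_j|\leq|\xi|_j|\widehat{\chi Y_j}|_j+|\widehat e_j|$. Together these give, for $\xi\neq0$,
\[
|\widehat U_j(\xi)|\leq w_j(\xi)R_j(\xi)+|\widehat e_j(\xi)|,\qquad
w_j(\xi)=\min\Big(r|\xi|_j,\frac1{r|\xi|_j}\Big).
\]
Regard $\xi$ as a covector at the centre of the ball. Condition (B), applied to its multiples, shows that $r|\xi|_j$ lies in any given dyadic interval for at most $L$ values of $j$. Hence $\sum_jw_j(\xi)^2\leq CL$, uniformly in $\xi$ and $r$. The Cauchy--Schwarz inequality and Plancherel's theorem now give
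\[
\int\chi^2\Big(\sum_{j\leq T}H_j\Big)^2d\nu\leq CL\sum_{j\leq T}\int R_j^2\,d\xi+2T\sum_{j\leq T}\|e_j\|^2.
\]
The norms $|\cdot|_j$ come from constant inner products, so Plancherel's theorem also applies to $R_j$. We obtain
\begin{align*}
\int R_j^2\,d\xi&\leq C\int\Big(r^2\chi^2|dH_j|_{j,y}^2+r^{-2}\chi^2|Y_j|^2_{j,y}+r^2H_j^2|d\chi|^2_{j,y}\Big)d\nu,\\
\|e_j\|^2&\leq\int|d\chi|_{j,y}^2|Y_j|^2_{j,y}\,d\nu.
\end{align*}
We sum over $a$, using \eqref{eq.transport} and the bound $\sum_a|d\chi_a|^2_{j,y}\leq C\Gamma^{2T}/r$. The result is
\[
\Big\|\sum_{j\leq T}H_j\Big\|^2\leq C\sum_{j\leq T}\Big([h_j]_r^2+r\Gamma^{2T}\|h_j\|^2+Tr\Gamma^{2T}\cdot r^{-2}\|h_j\|^2_{H^{-1}}\Big).
\]
Since $Tr\Gamma^{2T}\leq CTr^{1/2}$ is bounded, \eqref{eq.window} follows.

\paragraph{Long times.}
Let $T=\lfloor1+\epsilon\log(1/r)\rfloor$, and fix an integer $q$ with $(q-1)\epsilon c_0\geq2$. Cut $[1,n]$ into consecutive windows of length $T$, the last one possibly shorter. Sort the windows into $q$ classes according to their index modulo $q$. By the triangle inequality it suffices to bound the sum over one class.

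The terms within a single window are controlled by \eqref{eq.window} and the invariance of $\nu$. If $i$ and $j$ lie in different windows of the same class, then $|i-j|\geq(q-1)T\geq2c_0^{-1}\log(1/r)$, and Lemma \ref{lem.mixing} gives
\[
\Big|\int (h_i\circ f^i)(h_j\circ f^j)\,d\nu\Big|\leq Cr^{-2}e^{-c_0|i-j|}[h_i]_r[h_j]_r.
\]
The sum of $r^{-2}e^{-c_0k}$ over $k\geq2c_0^{-1}\log(1/r)$ is bounded independently of $r$. So these terms contribute at most $C\sum_j[h_j]_r^2$, and the proposition is proved.

\subsection{Proof of Proposition \ref{prop.bc}}
Write $\nu_n=\nu(A_n)$ and $Z_n=1_{A_n}\circ f^n$. Let $i<j$ with $j\in I_m$. For $s\leq2^{-m-1}$, replace the two indicator functions by $u_{A_i,s}$ and $u_{A_j,s}$. Estimate \eqref{eq.approx}, condition (ii) and Lemma \ref{lem.mixing} give
\[
|\Cov(Z_i,Z_j)|\leq C\Lambda^{m+1}\big(s^{\gamma/2}+s^{-2}e^{-c_0(j-i)}\big)(\nu_i\nu_j)^{1/2}.
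\]
Take $s=e^{-c_0(j-i)/4}$. We find an integer $Q$, independent of $m$, such that
\begin{equation}\label{eq.far}
|\Cov(Z_i,Z_j)|\leq Ce^{-c(j-i)}(\nu_i\nu_j)^{1/2}\qquad\text{if }j-i\geq Q(m+1).
\end{equation}

Discard the first $Q(m+1)$ indices of each $I_m$, by replacing the corresponding events by the empty set. By (i) the discarded events have finite total measure. This changes $E_n$ by $O(1)$, and almost surely changes $S_n$ by $O(1)$. So it suffices to check the hypothesis of Lemma \ref{lem.spr} for the remaining indices in an interval $(a,b]$.

The pairs covered by \eqref{eq.far} contribute at most $C\sum\nu_n$ to the variance. For any other pair $i\leq j$ with $j\in I_m$ we also have $i\in I_m$, because $j$ was not discarded. Cut the remaining part of $I_m\cap(a,b]$ into consecutive windows $J$ of length $m+1$, the last one possibly shorter, and put $Z_J=\sum_{n\in J}Z_n$. The indices of the windows containing $i$ and $j$ differ by at most $Q$. Since $\Cov(Z_i,Z_j)\leq\int Z_iZ_j\,d\nu$ and these integrals are non-negative, such pairs contribute at most
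\[
(2Q+1)\sum_J\|Z_J\|^2\leq(2Q+1)\Lambda\sum\nu_n,
\]
by (iii). This proves the proposition.

\section{Appendix: geometry of tubes and of analytic sublevel sets}\label{sec.appendix}
We prove Proposition \ref{prop.geometry}. No dynamics is involved.

\subsubsection*{Neighbourhoods of sets}
The estimates in part 1 are of a standard type, compare \cite{Luu}. We use the following consequence of Fubini's theorem, valid for bounded $t$. If every point of a set $Z$ lies within $bt$ of the centre of a ball of radius $t$ contained in $Z'$, then $\nu(Z)\leq C_b\,\nu(Z')$.

\begin{lemma}\label{lem.tube}
For every non-empty set $K$ and every $r\in(0,1]$, the set $N_r(K)$ satisfies (T1) at scale $r$, with constants depending only on $\XX$.
\end{lemma}
\begin{proof}
Write $\Phi=\dist(\cdot,K)$, fix $R\in(0,2]$, and let $V(t)=\nu\{R-t<\Phi\leq R\}$. Let $t\leq R/2$. From a point of this shell, move along a shortest geodesic towards $\overline K$ until $\Phi=R-3t/2$. The open ball of radius $t/2$ about the point reached lies in $\{R-2t<\Phi\leq R-t\}$. Hence $V(t)\leq C(V(2t)-V(t))$, that is, $V(t)\leq\frac{C}{C+1}V(2t)$. Iteration gives
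\begin{equation}\label{eq.shell}
V(t)\leq C(t/R)^\delta\,\nu(N_R(K)).
\end{equation}
Take $R=r+s$ and $t=s$. Since $\nu(N_{2r}(K))\leq C\nu(N_r(K))$ by the Fubini estimate above, this is (T1).
\end{proof}
Letting $t\to0$ in \eqref{eq.shell} shows that $\nu\{\Phi=R\}=0$.

Now let $K$ be porous, and put $b=2+3/\eta$ and $W(t,R)=\nu(N_t(K)\cap B(x,R))$. If $bt\leq s_0$, each point of $N_t(K)$ lies within $3t/\eta$ of a point $z$ with $\dist(z,K)\geq3t$. The ball $B(z,t)$ is then contained in $N_{bt}(K)\setminus N_t(K)$. As before we deduce that
\[
W(t,R)\leq\tfrac{C}{C+1}\,W(bt,R+bt).
\]
Start from $(t,R)=(r,s)$ and iterate as long as $bt\leq\min(s,s_0)$. The radius $R$ stays below $3s$, and we obtain (T2). In particular $\nu(\overline K)=0$. This proves part 1.

\subsubsection*{Sublevel sets of analytic functions}
Let $g$ be real analytic and non-constant. Each point of $\XX$ has a convex coordinate neighbourhood $U$ on which, for some $D$, we have $\max_{1\leq|\beta|\leq D}|\partial^\beta g|\geq c$ and the derivatives of order at most $D+1$ are bounded.

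We use simultaneous resolution of singularities \cite{Hir}, in the form given in \cite[Chapter 2]{Wat}. After shrinking $U$, there is a proper analytic map $\pi$ from a $d$-dimensional analytic manifold to $U$ with two properties. It is a bijection outside sets of measure zero. Near each point of its domain there are coordinates in which $g\circ\pi$, $\det D\pi$, and each $(\partial^\beta g)\circ\pi$ with $|\beta|\leq D$ that is not identically zero, is a monomial times a nowhere vanishing function.

Choose closed cubes $Q\subset\operatorname{int}Q^+$ and $Q^+\subset U$ about the given point. Finitely many cubes $Q$ cover $\XX$, so it suffices to work with one of them.

\paragraph{A sublevel estimate.}
For $x\in Q^+$ and small $s$ put
\[
\omega(x,s)=\max_{1\leq|\beta|\leq D}s^{|\beta|}|\partial^\beta g(x)|.
\]
Then $\omega(x,s)\geq cs^D$, and $t\,\omega(x,s)\leq\omega(x,ts)\leq t^D\omega(x,s)$ for $t\geq1$. The remainder in Taylor's formula is $O(s^{D+1})$, so
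\begin{equation}\label{eq.taylor}
\omega(y,s)\asymp\omega(x,s),\qquad|g(y)-g(x)|\leq C\omega(x,s)\qquad\text{for }|y-x|\leq s.
\end{equation}
Consider the function $z\mapsto(g(x+sz)-g(x))/\omega(x,s)$ on the unit ball. Its $C^{D+1}$ norm is bounded, and at each point some derivative of order between $1$ and $D$ is bounded away from zero. The unit ball is therefore covered by boundedly many convex sets, on each of which one directional derivative of some order $k\in[1,D]$ is bounded away from zero.

If $|u^{(k)}|\geq c$ on an interval, then $|u^{-1}I|\leq C|I|^{1/k}$ for every interval $I$, see \cite{CCW}. Applying this on parallel lines gives
\begin{equation}\label{eq.sublevel}
\nu\big(B(x,s)\cap g^{-1}I\big)\leq C\Big(\frac{|I|}{\omega(x,s)}\Big)^{1/D}s^d.
\end{equation}
With $s$ fixed, this proves part 2.

\paragraph{Decomposition by thickness.}
Now assume that $\nu\{|g|\leq r\}\asymp r^\lambda$, and let $r$ be small. In the manner of Fefferman and Phong \cite{Fef}, define a local scale $\rho(x)$ by $\omega(x,\rho(x))=r$. Explicitly,
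\begin{equation}\label{eq.rho}
\rho(x)=\min_{1\leq|\beta|\leq D}\big(r/|\partial^\beta g(x)|\big)^{1/|\beta|}\leq Cr^{1/D}.
\end{equation}
Let $P_k=\{x\in Q:|g(x)|\leq r,\ 2^{-k-1}<\rho(x)\leq2^{-k}\}$. When $P_k$ is non-empty, put $V_k=N_{2^{-k}}(P_k)$. These sets cover $Q\cap\{|g|\leq r\}$. By \eqref{eq.taylor},
\begin{equation}\label{eq.Vk}
V_k\subset\{y\in Q^+:\ |g(y)|\leq Cr,\ c2^{-k}\leq\rho(y)\leq C2^{-k}\}.
\end{equation}
By Lemma \ref{lem.tube}, $V_k$ satisfies (T1) at scale $2^{-k}$. A ball of small radius $s\geq2^{-k}$ which meets $V_k$ lies in some $B(x,Cs)$ with $x\in P_k$, and $\omega(x,Cs)\geq2^ksr$. So \eqref{eq.sublevel} with $I=[-Cr,Cr]$ gives (T2) with exponent $1/D$. Larger radii follow by covering with boundedly many small balls. The sets $V_k$ are thus uniformly thin.

\paragraph{Summing the square roots.}
Cover $\pi^{-1}(Q^+)$ by finitely many coordinate cubes $[-1,1]^d$ on which the monomial representations hold. On one such cube,
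\[
|g\circ\pi|\asymp\prod_i|u_i|^{a_i},\qquad|\det D\pi|\asymp\prod_i|u_i|^{b_i-1},
\]
with integers $a_i\geq0$ and $b_i\geq1$. For $\mathbf n\in\mZ_{\geq0}^d$ let $R_{\mathbf n}$ be the image under $\pi$ of the set $\{2^{-n_i-1}<|u_i|\leq2^{-n_i}\text{ for all }i\}$. These images are disjoint up to null sets. We have $\nu(R_{\mathbf n})\asymp2^{-b\cdot\mathbf n}$, and $|g|\asymp2^{-a\cdot\mathbf n}$ on $R_{\mathbf n}$. The hypothesis on the tail therefore gives
\begin{equation}\label{eq.lattice}
\sum_{a\cdot\mathbf n\geq t}2^{-b\cdot\mathbf n}\leq C2^{-\lambda t}\qquad(t\geq0).
\end{equation}
Taking $\mathbf n$ on a coordinate axis shows that $b_i\geq\lambda a_i$ for every $i$. Equality holds for at most one index. Indeed, if it held for two, there would be at least $ct$ vectors $\mathbf n$ supported on those two indices with $t\leq a\cdot\mathbf n\leq t+C$. Each would contribute at least $c2^{-\lambda t}$, contradicting \eqref{eq.lattice} for large $t$.

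Write $b\cdot\mathbf n=\lambda\,a\cdot\mathbf n+\sum_i(b_i-\lambda a_i)n_i$. Sum first over the index with equality, if there is one, and then over the others. All the sums are geometric, and we get
\begin{equation}\label{eq.roots}
\sum_{a\cdot\mathbf n\geq t}2^{-b\cdot\mathbf n/2}\leq C2^{-\lambda t/2}.
\end{equation}

Each $|\partial^\beta g|$ varies by a bounded factor on $R_{\mathbf n}$. By \eqref{eq.rho} so does $\rho$, uniformly in $r$. It follows from \eqref{eq.Vk} that $R_{\mathbf n}$ meets boundedly many of the sets $V_k$, and that it meets none unless $a\cdot\mathbf n\geq\log_2(1/r)-C$. The sets $R_{\mathbf n}$ from all the cubes cover $Q^+$ up to a null set. By subadditivity of the square root and \eqref{eq.roots},
\[
\sum_k\nu(V_k)^{1/2}\leq C\sum_{\text{cubes}}\ \sum_{a\cdot\mathbf n\geq\log_2(1/r)-C}2^{-b\cdot\mathbf n/2}\leq Cr^{\lambda/2}.
\]
This proves part 3 and completes the proof of Proposition \ref{prop.geometry}.

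\end{document}
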